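# A Lindeberg–Feller theorem for multiple Poisson integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when multiple Poisson integrals of a fixed order are asymptotically Gaussian, assuming no moments beyond the second. For normalized integrals, the necessary and sufficient condition is that the Gaussian contractions vanish and that the sections of the kernels satisfy Lindeberg conditions. An explicit functional of the kernel bounds the Kolmogorov and Wasserstein distances from above and from below, with optimal exponents. The proof shows that a single value of the characteristic function can take the place of the fourth moment. We also characterize the central limit theorem for finite sums of multiple integrals, with no normalization at all. Applications concern joint convergence and Ornstein–Uhlenbeck Lévy processes.

## 1. Introduction

Let $\widehat N$ be a compensated Poisson measure with $\sigma$-finite control $\mu$. Fix $q\ge1$, and let
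$$F_n=I_q(f_n),\qquad n\ge1,$$
be multiple Wiener–Itô integrals with symmetric square-integrable kernels. We seek conditions on the kernels that are necessary and sufficient for $F_n$ to converge in law to a standard Gaussian variable $\mathcal N$, together with two-sided estimates of the error.

Suppose first that $\mathbb EF_n^2\to1$. For Gaussian integrals, Nualart and Peccati [18] proved that the central limit theorem (CLT) is equivalent to $\mathbb EF_n^4\to3$, and to the vanishing of the contractions of $f_n$. Peccati and Taqqu [20, Theorem 2] obtained a Poisson counterpart for $q=2$. They assume, among other things, that $\int f_n^4\,d\mu^2\to0$, and their necessity statement requires $\{F_n^4\}$ to be uniformly integrable.

The sufficiency part has since been much improved, starting with the Malliavin–Stein bounds of [19]. Döbler and Peccati [4] proved a fourth moment theorem in every order, and translated it into contraction conditions in [5]. Assuming only a finite fourth moment, bounds of order $(\mathbb EF^4-3)^{1/2}$ were proved by Döbler, Vidotto and Zheng [6] for the Wasserstein distance and by Zheng [24] for the Kolmogorov distance. Milesis and Zheng [16] compare Poisson and Gaussian integrals under a fourth-order smallness condition. To our knowledge, the available converse statements for general kernels all retain a hypothesis on fourth powers. Such a hypothesis is restrictive, since the CLT can hold while the fourth moments diverge or are infinite.

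We remove it. For a symmetric kernel $f$, define the *section norms*
$$f_{[r]}(z_1,\dots,z_r)=\|f(z_1,\dots,z_r,\cdot)\|_{L^2(\mu^{q-r})},\qquad 0\le r\le q,$$
so that $f_{[0]}=\|f\|$ and $f_{[q]}=|f|$. We show that the CLT holds if and only if
$$\|f_n\star_r^rf_n\|\to0\quad(1\le r<q),\qquad \int_{\{(f_n)_{[r]}>\varepsilon\}}(f_n)_{[r]}^2\,d\mu^r\to0\quad(1\le r\le q,\ \varepsilon>0).\tag{1}$$
This follows from an inequality. There is an explicit functional $\Lambda(f)$, vanishing asymptotically exactly under (1), such that, for a fixed small $t$,
$$c\,\Lambda(f)\le\mathbb E\cos(tF)-e^{-t^2/2}\le C\,\Lambda(f)$$
for *every* $F=I_q(f)$ of unit variance. We deduce that the Kolmogorov and Wasserstein distances to $\mathcal N$ lie between $c\Lambda(f)$ and $C\Lambda(f)^{1/2}$, and we find the exact order of a smoother distance. For sums of independent variables, the use of the cosine is Feller's [7], and two-sided estimates are developed by Hall [8]. Exact orders on Gaussian chaos are due to Biermé, Bonami, Nourdin and Peccati [1] and to Nourdin and Peccati [17].

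We then drop the normalization and allow finite sums of integrals. We prove that the CLT holds exactly when the sequence is close in probability to one whose components satisfy the fourth moment condition. We also prove that every limit law with tails lighter than all Poisson tails is Gaussian. For infinitely divisible laws, this goes back to Ruegg [21] and Horn [10]. The limit laws of polynomials in i.i.d. variables with all moments finite are described in [9], but that framework excludes Poisson variables with vanishing means.

Section 2 contains the notation and the basic estimates. The main results are stated and proved in Section 3, and applied in Section 4.

## 2. Definitions and preliminary results

Let $N$ be a Poisson measure on a $\sigma$-finite space $(Z,\mathcal Z,\mu)$, realized as a sum of Dirac masses, and let $\widehat N=N-\mu$. We refer to [12] for the standard facts recalled here. Put $\mathcal C_q=\{I_q(f):f\in L_s^2(\mu^q)\}$ and $\mathcal C_{\le q}=\mathcal C_0\oplus\dots\oplus\mathcal C_q$. All $L^2$ norms are written $\|\cdot\|$, so that $\|I_q(f)\|^2=q!\|f\|^2$. We set $\kappa(X)=\mathbb EX^4-3(\mathbb EX^2)^2$. Unless otherwise indicated, the positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the orders of the integrals involved.

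The contraction $f\star_r^lg$ is the product of $f$ and $g$ with $r$ variables identified, $l$ of which are integrated out. By Cauchy–Schwarz,
$$\|f\star_r^lg\|^2\le\int f_{[r-l]}^2\,g_{[r-l]}^2\,d\mu^{r-l},\qquad \|f\star_r^rf-g\star_r^rg\|\le(\|f\|+\|g\|)\|f-g\|.\tag{2}$$
Let $\omega(x)=\min(x^2,x^4)$. For $f\in L_s^2(\mu^q)$ and $t>0$, define
$$\gamma(f)=\sum_{r=1}^{q-1}\|f\star_r^rf\|^2,\qquad \ell_t(f)=\sum_{r=1}^q\int\omega(tf_{[r]})\,d\mu^r,\qquad \Lambda_t(f)=t^4\gamma(f)+\ell_t(f),$$
and put $\Lambda=\Lambda_1$. We have $\omega(x+y)\le16(\omega(x)+\omega(y))$, and $\Lambda_t\le\Lambda_{at}\le a^4\Lambda_t$ for $a\ge1$. Since $|\omega(x)-\omega(y)|\le4|x-y|(|x|+|y|)$ and $\|f_{[r]}-g_{[r]}\|\le\|f-g\|$, each $\Lambda_t$ is uniformly continuous on bounded subsets of $L_s^2(\mu^q)$. We also use
$$\psi(x)=\cos x-1+x^2/2\asymp\omega(x).$$

Fix finitely many disjoint *cells* of finite positive measure, with union $B$. A kernel is *simple* if it is constant on products of cells and vanishes outside $B^q$. In that case $I_q(f)$ is a polynomial in the cell counts, whose homogeneous part of degree $q$ is $\int f\,dN^{\otimes q}$. Every polynomial of degree at most $q$ in the counts lies in $\mathcal C_{\le q}$. For simple kernels, the product formula reads
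$$I_p(f)I_q(g)=\sum_{r=0}^{p\wedge q}r!\binom pr\binom qr\sum_{l=0}^r\binom rl I_{p+q-r-l}(f\star_r^lg).\tag{3}$$

A kernel $g$ is *$K$-regular* if $g_{[r]}\le K$ a.e. for $0\le r\le q$. Every kernel is an $L^2$ limit of its averages over products of suitable cells (this approximation is studied in [24]). By Jensen's inequality, averaging preserves $K$-regularity.

Let $D_zX=X(N+\delta_z)-X(N)$, so that $D_zI_q(f)=qI_{q-1}(f(z,\cdot))$. For a function $\Psi(N,N')$ of the cell counts of two configurations, with polynomial growth, set
$$\mathsf Q[\Psi]=\int_B\Psi(N,N+\delta_z)\,\mu(dz)+\int_B\Psi(N,N-\delta_z)\,N(dz).$$
Inside $\mathsf Q$, we write $X=X(N)$, $X'=X(N')$ and $\Delta_X=X'-X$. Mecke's formula gives
$$\mathbb E\mathsf Q[\Psi]=\int_B\mathbb E[\Psi(N,N+\delta_z)+\Psi(N+\delta_z,N)]\,\mu(dz).\tag{4}$$
Thus $\mathbb E\mathsf Q$ is invariant under the exchange of $N$ and $N'$. If $X\in\mathcal C_q$ has a simple kernel, then $\mathsf Q[\Delta_X]=-qX$. Hence, for any function $Y$ of the counts with polynomial growth,
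$$q\,\mathbb E[XY]=\tfrac12\mathbb E\mathsf Q[\Delta_X\Delta_Y]=-\mathbb E\big[X\,\mathsf Q[\Delta_Y]\big]=\int\mathbb E[D_zX\,D_zY]\,\mu(dz).\tag{5}$$

We use the following known result.

**Proposition 1 (See [6], Theorem 1.2 and Corollary 1.8).**

(i) *If $G\in\mathcal C_q\cap L^4$ has variance $\sigma^2>0$, then its Wasserstein distance to $\sigma\mathcal N$ is at most $3\sigma^{-1}\sqrt{\kappa(G)}$.*

(ii) *If $G_{n,k}\in\mathcal C_k\cap L^4$ satisfy $\mathbb EG_{n,k}^2\to s_k^2$ and $\kappa(G_{n,k})\to0$ for $1\le k\le q$, then $\sum_kG_{n,k}$ converges in law to a centered Gaussian variable of variance $\sum_ks_k^2$.*

For $G=I_q(g)$ we abbreviate $\sigma^2=\mathbb EG^2$ and $\kappa=\kappa(G)$. When $g$ is simple, we also write $\Delta=\Delta_G$ and $W=\frac12\mathsf Q[\Delta^2]-q\sigma^2$. Parts (ii) and (iii) of the next lemma are essentially contained in [4–6], which build on Ledoux's spectral method [15].

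**Lemma 2.** *Let $g\in L_s^2(\mu^q)$ be $K$-regular.*

(i) *$\|GH\|\le CK\|H\|$ for every $H\in\mathcal C_{\le m}$.*

(ii) *$\gamma(g)\le\kappa\le C\big(\gamma(g)+\sum_{r=1}^q\int g_{[r]}^4\,d\mu^r\big)$. Moreover, $|\mathbb E[HG^2]|\le\|H\|\sqrt\kappa$ for every centered $H\in\mathcal C_{\le2q-1}$.*

(iii) *If $g$ is simple, then $W$ is a centered element of $\mathcal C_{\le2q-1}$, and*
$$\|W\|\le q\sqrt\kappa,\qquad \mathbb E\mathsf Q[\Delta^4]=2\int\mathbb E(D_zG)^4\,\mu(dz)\le8q\kappa.$$

**Proof.** For simple kernels, (i) follows from (3) and the first bound in (2). Fatou's lemma extends it to general kernels. Iterating (i) gives $\|G^j\|\le C_jK^j$. Therefore $L^2$ convergence of $K$-regular kernels implies convergence of their integrals in every $L^p$, and it suffices to prove (ii) for simple $g$.

Let $J_k$ be the projection of $G^2$ onto $\mathcal C_k$. By (3), $J_{2q}=I_{2q}(g\otimes g)$. The usual computation of the norm of the symmetrization of $g\otimes g$ (see [18]) gives
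$$\kappa=\sum_{k=1}^{2q-1}\|J_k\|^2+\sum_{r=1}^{q-1}q!^2\binom qr^2\|g\star_r^rg\|^2.\tag{6}$$
The $J_k$ in (6) involve only the kernels $g\star_r^rg$ with $1\le r<q$ and $g\star_r^lg$ with $l<r$. So (ii) follows from (2) and (6).

Since $\Delta^2=\Delta_{G^2}-2G\Delta$, we have
$$W=\sum_{k=1}^{2q-1}(q-k/2)J_k.\tag{7}$$
Thus $\|W\|\le q\sqrt\kappa$ and $\mathbb E[G^2W]\le q\kappa$. Finally, apply (5) with $X=G$ and $Y=G^3$. Since $x^2+xy+y^2=\frac32(x^2+y^2)-\frac12(y-x)^2$, we obtain
$$q\kappa=3\,\mathbb E[G^2W]-\tfrac14\mathbb E\mathsf Q[\Delta^4],\tag{8}$$
which completes the proof of (iii). $\square$

The next lemma is a truncated analogue of the $L^4$ estimates for iterated differences in [24].

**Lemma 3.** *If $X=I_q(f)$ with $f$ simple, then*
$$\ell_1(f)\le C\int\mathbb E\,\omega(D_zX)\,\mu(dz)\le C'\,\mathbb E\,\omega(X).$$

**Proof.** We have $x\psi'(x)\le C\omega(x)$. Also, with $h=|y-x|$,
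$$(y-x)(\psi'(y)-\psi'(x))\ge h\big(h-2|\sin(h/2)|\big)\ge c\,\omega(h).$$
Taking $Y=\psi'(X)$ in (5) proves the second inequality. Applying that inequality to the successive differences of $X$ gives
$$\int\mathbb E\,\omega(D^r_{z_1,\dots,z_r}X)\,d\mu^r\le C\int\mathbb E\,\omega(D_zX)\,\mu(dz),\qquad1\le r\le q.$$
Now $\omega(x)\asymp x^4/(1+x^2)$, which is a convex function of $x^2$. Hence $\mathbb E\,\omega(Y)\ge c\,\omega(\|Y\|)$ for every $Y\in L^2$. It remains to note that $\|D^r_{z_1,\dots,z_r}X\|\ge f_{[r]}(z_1,\dots,z_r)$. $\square$

In the following expansion, the essential point is that the remainder in (10) is linear in $\kappa$. The proof uses a differential equation in $t$, in the spirit of Tikhomirov [23].

**Proposition 4.** *Let $g\in L_s^2(\mu^q)$ be $K$-regular, and let $H\in\mathcal C_{\le2q-1}$ be centered. For all real $t$,*
$$\mathbb E[He^{itG}]=e^{-\sigma^2t^2/2}\Big(it\,\mathbb E[HG]-\frac{t^2}2\mathbb E[HG^2]\Big)+O\big(K|t|^3\|H\|\sqrt\kappa\big),\tag{9}$$
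$$\mathbb Ee^{itG}=e^{-\sigma^2t^2/2}\Big(1-\frac{it^3}6\mathbb EG^3+\frac{t^4}{24}\kappa\Big)+O\big(K|t|^5\kappa\big).\tag{10}$$

**Proof.** By approximation, scaling, conjugation and linearity, we may assume that all kernels are simple, that $K=1$ and $t>0$, and that $H\in\mathcal C_k$ with $1\le k<2q$ and $\|H\|=1$. We first check that
$$\mathbb E\mathsf Q[H^2\Delta^2]\le C,\qquad \mathbb E\mathsf Q[(1+G^2+\Delta^2)\Delta^4]\le C\kappa.\tag{11}$$
Lemma 2(i) applies with either $G$ or $D_zG$ as the multiplier. Also, $\int\|D_zY\|^2\mu(dz)\le m\|Y\|^2$ for $Y\in\mathcal C_{\le m}$. The first bound therefore follows from (4) and the identities
$$(H+D_zH)D_zG=D_z(HG)-G\,D_zH,\qquad H\,D_zG=D_z(HG)-G\,D_zH-D_zG\,D_zH.$$
For the second bound, use (4), apply Lemma 2(i) to $(D_zG)^2\in\mathcal C_{\le2q-2}$, and conclude by Lemma 2(iii).

(*Proof of* (9).) Let $u(t)=\mathbb E[He^{itG}]$. By (5),
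$$ku(t)=-\mathbb E\big[He^{itG}\,\mathsf Q[e^{it\Delta}-1]\big].$$
Taylor's formula gives
$$\mathsf Q[e^{it\Delta}-1]=-iqtG-t^2(q\sigma^2+W)+O\big(t^3\mathsf Q[|\Delta|^3]\big).$$
By Cauchy–Schwarz and (11), $\mathbb E\mathsf Q[|H||\Delta|^3]\le C\sqrt\kappa$. Moreover,
$$|\mathbb E[HW(e^{itG}-1)]|\le t\|HG\|\,\|W\|\le Ct\sqrt\kappa.$$
Therefore
$$qt(u'+\sigma^2tu)-ku=-t^2\,\mathbb E[HW]+O(t^3\sqrt\kappa).$$
Set
$$y(t)=e^{\sigma^2t^2/2}u(t)-it\,\mathbb E[HG]+\frac{t^2}2\mathbb E[HG^2].$$
We have $\mathbb E[HG]=0$ unless $k=q$, and $\mathbb E[HW]=(q-k/2)\mathbb E[HG^2]$ by (7). Since $1-e^{-\sigma^2t^2/2}=O(t)$, it follows that
$$qty'-ky=O\big(t^3e^{\sigma^2t^2/2}\sqrt\kappa\big).$$
As $y(0)=y'(0)=0$ and $k<2q$, the function $t^{-k/q}y(t)$ tends to zero at the origin. Integrating its derivative yields
$$|y(t)|\le C\sqrt\kappa\,t^{k/q}\int_0^ts^{2-k/q}e^{\sigma^2s^2/2}\,ds\le C\sqrt\kappa\,t^3e^{\sigma^2t^2/2},$$
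which is (9).

(*Proof of* (10).) For real $s$, we have $2\sin(s/2)-s\cos(s/2)=s^3/12+O(s^4)$. Factoring out $e^{it(G+G')/2}$, we find
$$e^{itG'}-e^{itG}=\frac{it\Delta}2(e^{itG}+e^{itG'})+\frac{it^3\Delta^3}{12}+O\big(t^4|\Delta|^3(|G|+|\Delta|)\big).$$
Let $\phi(t)=\mathbb Ee^{itG}$. By (5), $q\phi'=\frac i2\mathbb E\mathsf Q[\Delta(e^{itG'}-e^{itG})]$. Hence (4) and (11) give
$$\phi'+\sigma^2t\phi=-\frac tq\mathbb E[We^{itG}]-\frac{t^3}{24q}\mathbb E\mathsf Q[\Delta^4]+O(t^4\kappa).$$
Apply (9) with $H=W$, and use (8) together with $\mathbb E[WG]=\frac q2\mathbb EG^3$. The right-hand side becomes
$$e^{-\sigma^2t^2/2}\Big(-\frac{it^2}2\mathbb EG^3+\frac{t^3}6\kappa\Big)+O(t^4\kappa).$$
Multiplying by $e^{\sigma^2t^2/2}$ and integrating gives (10). $\square$

We finally introduce a truncation. Let $F=I_q(f)$ with $\mathbb EF^2\le1$, and let $K\ge1$. Writing $z_I=(z_i)_{i\in I}$, set
$$f^K(z)=f(z)\prod_{\varnothing\ne I\subset\{1,\dots,q\}}\mathbf 1\{f_{[|I|]}(z_I)\le K\},$$
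$$G=I_q(f^K),\qquad R=F-G,\qquad \rho=\rho_K=\mathbb ER^2.$$
The kernel $f^K$ is symmetric and $K$-regular, and it is simple whenever $f$ is. Moreover $\mathbb E[GR]=0$, and for $1\le r\le q$,
$$(f^K)_{[r]}\le f_{[r]}\mathbf 1\{f_{[r]}\le K\},\qquad \rho_K\le C\sum_{j=1}^q\int_{\{f_{[j]}>K\}}f_{[j]}^2\,d\mu^j.\tag{12}$$
Combining (2), (12) and Lemma 2(ii), we get
$$\gamma(f)\le C(\kappa+\rho),\qquad \kappa+K^2\rho\le CK^4\Lambda_{1/K}(f).\tag{13}$$

## 3. Main results: two-sided estimates and CLTs for multiple Poisson integrals

Write $d_K$ and $d_W$ for the Kolmogorov and Wasserstein distances, and set
$$d_*(F,\mathcal N)=\sup_{t\in\mathbb R}\frac{|\mathbb Ee^{itF}-e^{-t^2/2}|}{1+|t|^5}.$$

**Theorem 5.** *For each $q\ge1$ there is $t_q\in(0,1)$ such that every $F=I_q(f)$ with $\mathbb EF^2=1$ has the following properties.*

1. *For $0<t\le t_q$,*
$$c\,\Lambda_t(f)\le\mathbb E\cos(tF)-e^{-t^2/2}\le C\,\Lambda_t(f).\tag{14}$$
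2. *For $d=d_K$ and for $d=d_W$,*
$$c\,\Lambda(f)\le d(F,\mathcal N)\le C\sqrt{\Lambda(f)}.\tag{15}$$
3. *With $f^1$ the truncation of $f$ at level $K=1$,*
$$d_*(F,\mathcal N)\asymp\Lambda(f)+\big|\mathbb E[I_q(f^1)^3]\big|.$$

**Corollary 6.** *Let $F_n=I_q(f_n)$ with $\mathbb EF_n^2\to1$. The following are equivalent:*

(i) *$F_n\to\mathcal N$ in law;*

(ii) *$\mathbb E\cos(tF_n)\to e^{-t^2/2}$ for one $t\in(0,t_q]$;*

(iii) *$\Lambda(f_n)\to0$;*

(iv) *the conditions* (1) *hold;*

(v) *there are $G_n\in\mathcal C_q$ with $\|F_n-G_n\|\to0$ and $\mathbb EG_n^4\to3$.*

**Remarks.** (a) For $q=2$ we have $f_{[1]}^2=f\star_2^1f$. The requirements $\|f_n\star_2^1f_n\|\to0$ and $\int f_n^4\,d\mu^2\to0$ of [20] are thus the Lyapunov versions of the two Lindeberg conditions in (1). The contraction conditions in (1) do not suffice on their own; see the examples in [16].

(b) The middle term of (14) equals $\mathbb E\psi(tF)-\mathbb E\psi(t\mathcal N)$. Dividing by $t^4$ and letting $t\to0$ gives
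$$\mathbb EF^4-3\asymp\gamma(f)+\sum_{r=1}^q\int f_{[r]}^4\,d\mu^r\ge\Lambda(f),$$
infinite values being allowed. So (15) implies the bounds of [6] and [24] for each fixed order. Unlike theirs, our constants depend on $q$.

**Proof of Theorem 5.** (*Proof of point 1.*) By continuity, we may take $f$ simple. Let $0<t\le1$, truncate at a level $1\le K\le1/t$, and put $\Theta=\mathbb E\cos(tF)-e^{-t^2/2}$. For real $a,b$,
$$\cos(a+b)=\cos a-b\sin a-\frac{b^2}2+\psi(b)+(1-\cos a)(1-\cos b)+(b-\sin b)\sin a.$$
Since $|b-\sin b|\le C|b|\psi(b)^{1/2}$, the last two terms together are at most $\frac12\psi(b)+Ca^2b^2$ in absolute value.

Take $a=tG$ and $b=tR$. Lemma 2(i) gives $\mathbb E[a^2b^2]\le Ct^4K^2\rho$. The imaginary part of (9), with $H=R$, gives $|\mathbb E[b\sin a]|\le Ct^4K\sqrt{\rho\kappa}$. As $\sigma^2=1-\rho$, we also have
$$e^{-\sigma^2t^2/2}-\rho t^2/2-e^{-t^2/2}=O(t^4\rho).$$
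Together with (10), these estimates yield
$$\Big|\Theta-e^{-\sigma^2t^2/2}\frac{t^4\kappa}{24}-\mathbb E\psi(tR)\Big|\le\frac12\mathbb E\psi(tR)+Ct^4\big(Kt\kappa+K\sqrt{\rho\kappa}+K^2\rho\big).$$
Hence there is $\eta\in(0,1)$, depending only on $q$, such that for $1\le K\le\eta/t$,
$$\frac{t^4\kappa}{80}+\frac12\mathbb E\psi(tR)-Ct^4K^2\rho\le\Theta\le C\big(t^4\kappa+\mathbb E\psi(tR)+t^4K^2\rho\big).\tag{16}$$
For $t\le\eta$, the upper bound in (14) follows by choosing $K=\eta/t$ and using (13) and $\mathbb E\psi(tR)\le t^2\rho$.

For the lower bound, apply the first inequality of Lemma 3 to $tF$ and the second to $tR$. With Lemma 2(iii), this gives
$$\ell_t(f)\le C\int\mathbb E\big[t^4(D_zG)^4+\omega(tD_zR)\big]\mu(dz)\le C\big(t^4\kappa+\mathbb E\psi(tR)\big).$$
By (13) and (16), we conclude that
$$\Theta\ge c\,\Lambda_t(f)-Ct^4K^2\rho_K,\qquad1\le K\le\eta/t.\tag{17}$$

It remains to choose $K$. Let $J$ be the number of integers $j\ge0$ with $2^j\le\eta/t$. For $x\ge0$,
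$$\sum_{j<J}t^44^jx^2\mathbf 1\{x>2^j\}\le\tfrac43t^4x^2\min(x^2,t^{-2})=\tfrac43\omega(tx).$$
By (12), $\sum_{j<J}t^44^j\rho_{2^j}\le C\Lambda_t(f)$. So some level $K=2^j$ satisfies $t^4K^2\rho_K\le C\Lambda_t(f)/J$. Since $J\to\infty$ as $t\to0$, the lower bound follows from (17) for all $t$ below a threshold $t_q$ depending only on $q$.

(*Proof of point 2.*) Let $\chi$ be a smooth probability density supported in $[t_q/2,t_q]$, and let $h(x)=\int\cos(tx)\chi(t)\,dt$. By (14), $\mathbb Eh(F)-\mathbb Eh(\mathcal N)\ge c\Lambda(f)$. Since $h$ is a Schwartz function, $h'$ is bounded and integrable. This proves both lower bounds.

For the upper bounds, truncate at $K=1$, so that $\kappa+\rho\le C\Lambda(f)$ by (13). If $\rho\le1/2$, Proposition 1(i) gives
$$d_W(F,\mathcal N)\le\sqrt\rho+C\sqrt\kappa+1-\sigma\le C\sqrt{\Lambda(f)}.$$
If $\rho>1/2$, then $\Lambda(f)\ge c$, while $d_W(F,\mathcal N)\le2$.

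For $d_K$ we may take $f$ simple, by lower semicontinuity. We use the monotonicity argument of Shao and Zhang [22]. Let $\varphi$ be the bounded solution of Stein's equation
$$\varphi'(y)-y\varphi(y)=\mathbf 1\{y\le x\}-\mathbb P(\mathcal N\le x).$$
By [2, Lemma 2.3], $|\varphi'|\le1$, and $y\varphi(y)$ is nondecreasing with absolute value at most 1. Thus, up to an additive constant, $\varphi'$ is a difference of two nondecreasing functions bounded by 1. For each such function $h$,
$$\Big|\Delta_F\int_0^{\Delta_F}\big(h(F+s)-h(F)\big)\,ds\Big|\le\Delta_F|\Delta_F|\big(h(F')-h(F)\big).$$
By (4), applying $\mathbb E\mathsf Q$ to the right-hand side gives $-2\mathbb E\big[h(F)\mathsf Q[\Delta_F|\Delta_F|]\big]$. Taking $Y=\varphi(F)$ in (5), we obtain
$$d_K(F,\mathcal N)\le\mathbb E\Big|1-\frac1{2q}\mathsf Q[\Delta_F^2]\Big|+\frac2q\,\mathbb E\big|\mathsf Q[\Delta_F|\Delta_F|]\big|.$$

Since $\mathbb E\mathsf Q[\Delta_R^2]=2q\rho$, Cauchy–Schwarz shows that replacing $F$ by $G$ on the right costs at most $C\sqrt\rho$. The first term is then at most $\rho+\sqrt\kappa$.

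For the second term, $-\mathsf Q[\Delta|\Delta|]$ is the Kabanov–Skorohod integral of $u_z=D_zG\,|D_zG|$. The isometry for this integral (see [12]) bounds its second moment by
$$\int\mathbb Eu_z^2\,\mu(dz)+\iint\mathbb E(D_wu_z)^2\,\mu(dw)\,\mu(dz).$$
Now $(y|y|-x|x|)^2\le4(y-x)(y^3-x^3)$. Applying (5) with $X=D_zG\in\mathcal C_{q-1}$ and $Y=X^3$ gives
$$\int\mathbb E(D_wu_z)^2\,\mu(dw)\le4(q-1)\mathbb E(D_zG)^4.$$
By Lemma 2(iii), the second moment in question is $O(\kappa)$. This proves (15).

(*Proof of point 3.*) Truncate at $K=1$ and write
$$\mathbb Ee^{itF}=\mathbb Ee^{itG}+it\,\mathbb E[Re^{itG}]+O(t^2\rho).$$
Proposition 4, Lemma 2(ii) and (13) give
$$\mathbb Ee^{itF}-e^{-t^2/2}=-\frac{it^3}6e^{-\sigma^2t^2/2}\,\mathbb EG^3+O\big((1+|t|^5)\Lambda(f)\big).$$
The upper bound is immediate. Taking $t=1$ shows that $|\mathbb EG^3|\le C(d_*(F,\mathcal N)+\Lambda(f))$. Finally, $\Lambda(f)\le Cd_*(F,\mathcal N)$ by point 1. $\square$

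**Proof of Corollary 6.** We may rescale so that $\mathbb EF_n^2=1$. Clearly (i) implies (ii). Next, (ii) implies (iii) by (14), (iii) implies (v) by (13) with $K=1$, and (v) implies (i) by Proposition 1(ii). The equivalence of (iii) and (iv) follows from
$$\varepsilon^2x^2\mathbf 1\{x>\varepsilon\}\le\omega(x)\le\varepsilon^2x^2+x^2\mathbf 1\{x>\varepsilon\},\qquad x\ge0,\quad0<\varepsilon\le1.\qquad\square$$

***Example.*** Both exponents in (15) are optimal, in every order. Let $\mu$ be infinite and non-atomic. Take disjoint sets $B_j$ of measure 1, and let
$$f_n=(q!\,n)^{-1/2}\sum_{j\le n}\mathbf 1_{B_j^q}.$$
Then $\Lambda(f_n)=O(1/n)$. Each $I_q(\mathbf 1_{B_j^q})$ is integer-valued, so $I_q(f_n)$ lives on a lattice of span $(q!\,n)^{-1/2}$. Both distances are therefore at least $cn^{-1/2}$, and the upper bound is attained.

Next, fix $0<s\le1/2$ and a set $A_n$ of measure $1/n$, disjoint from the $B_j$. Put
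$$\tilde f_n=\sqrt{1-s}\,f_n+(sn^q/q!)^{1/2}\mathbf 1_{A_n^q}.$$
The integral of the second term tends to zero in probability, as one sees on the event $\{N(A_n)=0\}$. Both distances therefore have limits at most $Cs$, whereas $\Lambda(\tilde f_n)\ge s/q!$ for large $n$. So the lower bound is attained too. Letting $s=s_n\to0$ slowly gives a CLT in which $\int\tilde f_n^4\,d\mu^q$ and the fourth moments tend to infinity.

We now remove the normalization and allow several orders at once.

**Theorem 7.** *Let $F_n=\sum_{k=0}^qI_k(f_{n,k})$ be an arbitrary sequence in $\mathcal C_{\le q}$.*

1. *Suppose that $F_n\to X$ in law and that, for every $a>0$, $\mathbb P(|X|>x)=O(x^{-ax})$ as $x\to\infty$. Then $X$ is Gaussian, possibly degenerate.*
2. *$F_n\to\mathcal N$ in law if and only if there are $G_{n,k}\in\mathcal C_k\cap L^4$, $1\le k\le q$, such that*
$$F_n-\sum_{k=1}^qG_{n,k}\xrightarrow{\ \mathbb P\ }0,\qquad\sum_{k=1}^q\mathbb EG_{n,k}^2\to1,\qquad\max_k\kappa(G_{n,k})\to0.$$
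3. *If $\mathbb EF_n^2\to1$, then $F_n\to\mathcal N$ in law if and only if $\mathbb EF_n\to0$ and $\Lambda(f_{n,k})\to0$ for $1\le k\le q$.*

**Remarks.** (a) In point 1, no single value of $a$ suffices, as small multiples of a Poisson variable show.

(b) Lower orders are needed in point 2 even when $F_n\in\mathcal C_2$. If $\mu(A_n)\to0$ and $h_n$ vanishes on $A_n$, then $-\mu(A_n)^{-1}\widehat N(A_n)I_1(h_n)$ lies in $\mathcal C_2$ but equals $I_1(h_n)$ with probability tending to one. Point 2 is an existence criterion, rather than a formula in the original kernels. Its proof constructs the $G_{n,k}$ by successive truncations.

(c) The proof uses standard decoupling arguments [3], a recursive truncation of the kind found in Kallenberg and Szulga [11] and Latała and Zinn [14], and the conditioning argument behind Latała's lower moment bounds [13].

**Proof of Theorem 7.** Call a sequence $(X_n)$ *light* if
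$$\tau(x)=\limsup_n\mathbb P(|X_n|>x)=O(x^{-ax})\quad\text{as }x\to\infty,\text{ for every }a>0.$$
Light sequences form a vector space, which contains every sequence tending to zero in probability. The three points will follow from one claim.

*Claim. Every light sequence $F_n\in\mathcal C_{\le q}$ can be written as*
$$F_n=c_n+\sum_{k=1}^qI_k(g_{n,k})+o_{\mathbb P}(1),\tag{18}$$
*where the constants $c_n$ are bounded, the kernels $g_{n,k}$ are simple and bounded in $L^2$, and $\kappa(I_k(g_{n,k}))\to0$.*

We argue by induction on $q$, the case $q=0$ being clear. By approximation in $L^2$, we may assume that all kernels of $F_n$ are simple, with cells depending on $n$. We write $f=f_{n,q}$ and often omit the index $n$.

Let $N_i,\widetilde N_i$, $1\le i\le q$, be independent Poisson measures on $B$ with control $\mu/q$. Put
$$\xi_i=N_i-\widetilde N_i,\qquad\zeta_i=N_i+\widetilde N_i,\qquad\nu=2\mu/q.$$
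Given the $\zeta_i$, the $\xi_i$ are obtained by attaching independent symmetric signs to their points, counted with multiplicity. Set $T(f)=\int f\,d\xi_1\cdots d\xi_q$. Taking $q$ mixed differences of the polynomial $F_n$ gives
$$q!\,T(f)=\sum_{I\subset\{1,\dots,q\}}(-1)^{|I|}F_n\Big(\sum_{i\notin I}N_i+\sum_{i\in I}\widetilde N_i\Big).\tag{19}$$
Each term on the right has, up to sign, the law of $F_n$. Hence $T(f)$ is light.

(*Step 1: no point has a large effect.*) Define
$$S=\int f^2\,d\zeta_1\cdots d\zeta_q,\qquad M=\max_{z\in\zeta_1}\int f(z,\cdot)^2\,d\zeta_2\cdots d\zeta_q,$$
with $\max\varnothing=0$. We show that $S$ is tight and that $M\to0$ in probability.

Let $h(z)=\int f(z,\cdot)\,d\xi_2\cdots d\xi_q$, and fix $\varepsilon,\theta>0$. Given $\xi_2,\dots,\xi_q$, the number $Y$ of points of $\zeta_1$ in $\{|h|>\varepsilon\}$ is Poisson with mean $m=\nu(|h|>\varepsilon)$. If $Y\ge k$, select $k$ of these points. Their contributions to $T(f)=\int h\,d\xi_1$ are all positive with probability $2^{-k}$. Independently, the remaining sum is nonnegative with probability at least $1/2$. Thus
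$$\mathbb P(T(f)>k\varepsilon)\ge2^{-k-1}e^{-\theta}\frac{\theta^k}{k!}\,\mathbb P(m\ge\theta).$$
Let $n\to\infty$ and then $k\to\infty$. Lightness forces $\mathbb P(m\ge\theta)\to0$. Since $\theta$ is arbitrary, $\mathbb P(Y\ge1)\le\mathbb E[m\wedge1]\to0$.

A multilinear form $V$ of degree at most $q$ in independent signs satisfies $\mathbb EV^4\le9^q(\mathbb EV^2)^2$. By Paley–Zygmund, $\mathbb P(V^2\ge\frac12\mathbb EV^2)\ge c$. Apply this, given the $\zeta_i$, to $T(f)$ and to $h(z)$ at a point $z$ attaining $M$. We obtain
$$\mathbb P(S>2x^2)\le C\,\mathbb P(|T(f)|>x),\qquad\mathbb P(M>2\varepsilon^2)\le C\,\mathbb P(Y\ge1),$$
as required.

(*Step 2: recursive truncation.*) We need a second moment estimate. Let $v\ge0$ be a simple function on $B^d$, with $a=\int v\,d\nu^d>\varepsilon$. Suppose that, whenever at least one variable is fixed, the $\nu$-integral of $v$ over the others is at most $\varepsilon$. Then $V=\int v\,d\zeta_1\cdots d\zeta_d$ has mean $a$, and
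$$\mathbb EV^2=\sum_{I\subset\{1,\dots,d\}}\int\Big(\int v\,d\nu^{I^c}\Big)^2d\nu^I\le a^2+(2^d-1)\varepsilon a\le2^da^2.$$
Consequently,
$$\mathbb P(V>a/2)\ge2^{-d-2}.\tag{20}$$
This also holds trivially for $d=0$.

Put $w_{q+1}=f^2$. For $r=q,q-1,\dots,1$, define
$$A_r=\Big\{y\in B^r:\int w_{r+1}(y,\cdot)\,d\nu^{q-r}>\varepsilon\Big\},\qquad w_r(z)=w_{r+1}(z)\prod_{|I|=r}\mathbf 1\{z_I\notin A_r\}.$$
These functions are symmetric and simple. By construction, $\int w_r(y,\cdot)\,d\nu^{q-j}\le\varepsilon$ for all $j\ge r$ and $y\in B^j$.

Condition on $\zeta_1,\dots,\zeta_r$, and suppose that their product charges a point $y\in A_r$. Applying (20) to $v=w_{r+1}(y,\cdot)\le f(y,\cdot)^2$ shows that $M>\varepsilon/2$ with conditional probability at least $2^{-q-2}$.

Let $A$ be the set of $z\in B^q$ such that $z_I\in A_{|I|}$ for some nonempty $I$. By symmetry and a union bound,
$$\mathbb P\big((\zeta_1\otimes\dots\otimes\zeta_q)(A)>0\big)\le C\,\mathbb P(M>\varepsilon/2).\tag{21}$$
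Choose $\varepsilon=\varepsilon_n\to0$ so slowly that the right-hand side tends to zero, and put $g=f\mathbf 1_{A^c}$. Then $g^2=w_1$, so that $g_{[r]}^2\le C\varepsilon_n$ for $1\le r\le q$. Moreover $\|g\|$ is bounded. Otherwise, (20) with $v=g^2$ would contradict the tightness of $S$. In particular, $g$ is $K$-regular with $K$ independent of $n$, and
$$\sum_{r=1}^q\int g_{[r]}^4\,d\mu^r\le C\varepsilon_n\|g\|^2\to0.\tag{22}$$

(*Step 3: the contractions vanish.*) By (21), $T(g)=T(f)$ with probability tending to one, so $T(g)$ is light. All its moments are bounded in $n$, by Lemma 2(i) and by (19) applied to $I_q(g)$. For every $b>0$, its limiting tail satisfies $\tau(x)\le C_be^{-bx}$. Therefore
$$\limsup_n\mathbb ET(g)^{2p}\le\int_0^\infty2px^{2p-1}\tau(x)\,dx\le C_b\,(2p)!\,b^{-2p},\qquad p\ge1.\tag{23}$$

Put $m_p=(2p-1)!!$. For every simple function $v$ on $B^d$, not necessarily symmetric,
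$$\mathbb E\Big(\int v\,d\xi_1\cdots d\xi_d\Big)^{2p}\ge m_p\|v\|_{L^2(\nu^d)}^{2p}.\tag{24}$$
For $d=1$, this holds because the odd cumulants vanish and the even ones are nonnegative. For $d>1$, condition on $\xi_2,\dots,\xi_d$ and apply Jensen's inequality.

Fix $1\le r<q$, and let $\mathsf G:L^2(\nu^r)\to L^2(\nu^{q-r})$ be the integral operator with kernel $g$. Let $u$ be a simple unit vector in $L^2(\nu^r)$. Apply (24) given $\xi_{r+1},\dots,\xi_q$, then Cauchy–Schwarz, then (24) again:
$$\begin{aligned}\mathbb ET(g)^{2p}&\ge m_p\,\mathbb E\Big\|\int g(\cdot,y)\,(\xi_{r+1}\otimes\dots\otimes\xi_q)(dy)\Big\|_{L^2(\nu^r)}^{2p}\\&\ge m_p\,\mathbb E\Big(\int\mathsf Gu\,d\xi_{r+1}\cdots d\xi_q\Big)^{2p}\ge m_p^2\,\|\mathsf Gu\|^{2p}.\end{aligned}$$
Since $(2p)!\le2p\,m_p^2$, (23) gives
$$\limsup_n\|\mathsf G\|_{\rm op}\le(2pC_b)^{1/(2p)}/b.$$
Letting $p\to\infty$ and then $b\to\infty$ shows that $\|\mathsf G\|_{\rm op}\to0$. Hence $\|g\star_r^rg\|\le C\|\mathsf G\|_{\rm op}\|g\|\to0$. By (22) and Lemma 2(ii), $\kappa(I_q(g))\to0$. By Proposition 1(ii), all limit laws of the tight sequence $I_q(g)$ are centered Gaussian with uniformly bounded variances. So $I_q(g)$ is light.

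(*Step 4: lowering the degree.*) Let $U$ be the sum of $f-g$ over all ordered $q$-tuples of distinct points of $N$. It is a polynomial in the cell counts, whose part of degree $q$ is $\int(f-g)\,dN^{\otimes q}$. Thus $F_n-I_q(g)-U\in\mathcal C_{\le q-1}$.

Realize $N$ on $B$ as $N_1+\dots+N_q$. Given $N$, a specified tuple of distinct points has its $i$th point in $N_i$, for every $i$, with probability $q^{-q}$. As $N_i\le\zeta_i$, (21) gives
$$\mathbb P(U\ne0)\le q^q\,\mathbb P\big((\zeta_1\otimes\dots\otimes\zeta_q)(A)>0\big)\to0.$$
Hence $F_n-I_q(g)-U$ is light. The induction hypothesis applies to it, and the claim follows.

(*Proof of points 1 and 2.*) Under the hypothesis of point 1, $(F_n)$ is light. Along any subsequence on which $c_n$ and the variances in (18) converge, Proposition 1(ii) shows that the limit is Gaussian, with the corresponding mean and total variance. This proves point 1. If $X=\mathcal N$, it also forces $c_n\to0$ and the total variance to tend to 1, which is the necessity in point 2. Sufficiency follows from Proposition 1(ii) along subsequences.

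(*Proof of point 3.*) Suppose that the CLT holds, and let $G_n=\sum_kI_k(g_{n,k})$ be as in (18). Both $F_n$ and $G_n$ converge in law to $\mathcal N$, with second moments tending to 1. Their squares are therefore uniformly integrable, and $\|F_n-G_n\|\to0$. By orthogonality, $\mathbb EF_n\to0$ and $\|f_{n,k}-g_{n,k}\|\to0$. Lemmas 2 and 3 give $\Lambda(g_{n,k})\le C\kappa(I_k(g_{n,k}))\to0$, whence $\Lambda(f_{n,k})\to0$.

For the converse, rescale so that $\mathbb EF_n^2=1$, truncate each kernel at level 1, and apply (13) and point 2. $\square$

## 4. Applications

### 4.1. Joint convergence and transfer to Gaussian chaos

The next statement extends [20, Theorem 3(B)] and [6, Proposition 1.5 and Corollary 1.8]. It involves no fourth moments.

**Corollary 8.** (A) *Suppose that each of the sequences $F_n^{(1)},\dots,F_n^{(d)}\in\mathcal C_{\le q}$ converges in law to a Gaussian variable. Then every limit in law of the vector $(F_n^{(1)},\dots,F_n^{(d)})$ along a subsequence is Gaussian. If the components belong to distinct chaoses, converge to $\mathcal N$, and have variances tending to 1, then the vector converges to a standard Gaussian vector.*

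(B) *If $I_q(f_n)\to\mathcal N$ in law and $q!\|f_n\|^2\to1$, then the Gaussian multiple integrals with the same kernels also converge in law to $\mathcal N$.*

**Proof.** Every linear combination of the coordinates of a limit vector has sub-Gaussian tails. It is therefore Gaussian by point 1 of Theorem 7. Under the additional assumptions, the squares of the components are uniformly integrable, so the covariances pass to the limit. This proves (A). Part (B) follows from (1) and the contraction criterion of [18]. $\square$

### 4.2. Ornstein–Uhlenbeck Lévy processes

Let $Z=\mathbb R^2$ and $\mu(du,dx)=\beta(du)\,dx$, where $\int u^2\beta(du)=1$. For $\lambda>0$, put
$$h_t(u,x)=\sqrt{2\lambda}\,u\,e^{-\lambda(t-x)}\mathbf 1\{x\le t\},\qquad f_T=T^{-1/2}\int_0^Th_t\otimes h_t\,dt.$$
The variable $I_2(f_T)$ is the double integral part of the quadratic functional $T^{-1/2}\int_0^TI_1(h_t)^2\,dt$. Its asymptotic normality is obtained in [20, Theorem 5] under a sixth moment assumption on $\beta$. For this part of the functional, two moments suffice.

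**Corollary 9.** *As $T\to\infty$, $I_2(f_T)/\|I_2(f_T)\|\to\mathcal N$ in law. If $\int|u|^{2+\alpha}\beta(du)<\infty$ for some $0<\alpha\le2$, then the Kolmogorov and Wasserstein distances are $O(T^{-\alpha/4})$.*

**Proof.** Here constants may depend on $\lambda$ and $\beta$. We have
$$f_T(u,x;u',x')=T^{-1/2}uu'\,k_T(x,x'),\qquad0\le k_T(x,x')\le e^{-\lambda|x-x'|}.$$
Moreover $\|f_T\|^2=T^{-1}\iint_{[0,T]^2}e^{-2\lambda|t-s|}\,ds\,dt$ has a finite positive limit. By Schur's test, the operator with kernel $f_T$ has norm $O(T^{-1/2})$, so $\gamma(f_T)=O(1/T)$. Since $(f_T)_{[1]}(u,x)^2\le u^2/(\lambda T)$, we obtain
$$\Lambda(f_T)\le\frac CT+C\int u^2\Big(1\wedge\frac{u^2}T\Big)\beta(du)+C\iint(uu')^2\Big(1\wedge\frac{(uu')^2}T\Big)\beta(du)\,\beta(du').$$
The right-hand side tends to zero by dominated convergence. It is $O(T^{-\alpha/2})$ under the additional moment assumption. Both conclusions follow from (15). $\square$
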